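# Self-sustained maxon oscillations and fast roton dephasing in a quenched Rydberg-dressed Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late dynamics of the quantum depletion of a three-dimensional Bose-Einstein condensate after a soft-core interaction is switched on. Earlier numerical work, based on a quasi-adiabatic solution of the self-consistent Bogoliubov equations, reported persistent oscillations at twice the maxon and roton energies. We solve these nonlinear equations without the adiabatic approximation, asymptotically in the gas parameter $\Gamma$ and up to times of order $\Gamma^{-2}$. The quench need not be weak. We prove that each extremum of the dispersion relation is governed by an integrable envelope equation with a single parameter. Both oscillations first decay as $t^{-1/2}$. The roton oscillation then crosses over to a $t^{-3/2}$ decay. The maxon oscillation instead stops decaying and locks to a frequency above twice the maxon energy. The crossover times, amplitudes, frequency shift and phases are obtained explicitly. We also show that the quasi-adiabatic approximation cannot sustain an oscillation at small $\Gamma$.

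## I. Introduction

An interaction quench in a Bose-Einstein condensate (BEC) creates pairs of quasiparticles with opposite momenta. Each pair modulates the quantum depletion at twice the quasiparticle energy. For contact interactions these modulations dephase quickly. Dipolar interactions [1] and Rydberg dressing [2] change this picture, because they produce a local maximum (maxon) and a local minimum (roton) in the dispersion relation. Near either extremum, many pairs oscillate at almost the same frequency.

For quasi-two-dimensional dipolar gases, Natu, Campanello and Das Sarma [3] found a roton oscillation with a $t^{-1/2}$ envelope when the condensate density is held fixed. They included the response of the condensate numerically, following the self-consistent theory of Yin and Radzihovsky [4]. McCormack, Nath and Li [5] applied the quasi-adiabatic form of that theory to a Rydberg-dressed BEC. They identified maxon and roton oscillations and concluded from simulations that both persist. Quenches of dressed gases have since been simulated with a variational method [6]. To our knowledge, the effect of self-consistency at late times has not been determined analytically for either system.

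Other systems suggest that this effect can be large. In superfluid helium, the singular density of states at an extremum allows a weak interaction to bind a quasiparticle pair [7], and both roton and maxon pairs have now been followed in real time [8]. Pair bound states produce undamped oscillations in mean-field treatments of quenched spin chains [9]. Closest to the present mechanism, Giachetti, Solfanelli and Defenu [10] traced persistent oscillations in the integrable large-$n$ lattice $O(n)$ model to an isolated frequency above the band. The dressed BEC differs in two respects. Its coupling depends on momentum, and no integrability of the full equations is known. Its spectrum is also unbounded, so a maxon pair lies inside a continuum.

In this paper we derive the asymptotic solution of the equations posed in Ref. [5]. We prove that they reduce, near each extremum, to a bosonic analogue of the integrable BCS equations [11]. We solve the reduced problem with the Lax matrix used in that field and the nonlinear steepest descent method [12]. The feedback of the condensate turns out to sustain the maxon oscillation and to suppress the roton oscillation. No numerical calculation is used.

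Section II introduces the equations and assumptions. Section III presents the results, compares them with the quasi-adiabatic approximation and states their limits. We conclude in Sec. IV. The proofs are given in the appendices.

## II. Hamiltonian and method

### A. Self-consistent Bogoliubov equations

The Hamiltonian is that of Ref. [5]. Bosons of mass $m$ and density $n$ have a contact interaction $g_0$, and a soft-core potential proportional to $1/(R^6+r^6)$ is added at $t=0$. We set $\hbar=m=g_0n=1$, so that lengths are measured in units of the healing length $\zeta$. The kinetic energy is $\epsilon_k=k^2/2$. The interaction after the quench is $w_k=1+\alpha f(k)$, where

$$
f(k)=\frac{2\pi^2e^{-kR/2}}{3kR}\Big[e^{-kR/2}-2\sin\Big(\frac\pi6-\frac{\sqrt3kR}{2}\Big)\Big].
$$

The Bogoliubov amplitudes and the condensate fraction $\rho=1-n_{\rm d}/n$ obey

$$
i\begin{pmatrix}\dot u_k\\ \dot v_k\end{pmatrix}
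=\begin{pmatrix}\epsilon_k+\rho w_k&\rho w_k\\-\rho w_k&-\epsilon_k-\rho w_k\end{pmatrix}
\begin{pmatrix}u_k\\ v_k\end{pmatrix},
\qquad
\rho(t)=1-\Gamma\int_0^\infty|v_k|^2k^2dk, \tag{1}
$$

with $\Gamma=(2\pi^2\zeta^3n)^{-1}$. The initial amplitudes are $u_k\pm v_k=(\epsilon_k/E_k^0)^{\pm1/2}$, where $E_k^0=\sqrt{\epsilon_k(\epsilon_k+2)}$. They give $\rho(0)=1-2\Gamma/3$. We consider solutions for which $\dot\rho$ is continuous for $t>0$ and $\sqrt t\,\dot\rho$ is bounded near $t=0$.

### B. Pair amplitudes

The instantaneous dispersion relation is $E_k(\rho)=\sqrt{\epsilon_k(\epsilon_k+2\rho w_k)}$. Put $e^{2r_k}=E_k/\epsilon_k$ and $u_k\pm v_k=e^{\mp r_k}(U_k\pm V_k)$. Equation (1) becomes $\dot U=-iEU+\dot rV$ and $\dot V=iEV+\dot rU$. The variables $M=2UV^*$ and $Z=|U|^2+|V|^2$ satisfy $Z^2-|M|^2=1$ and

$$
\dot M_k=-2iE_kM_k+b_k\dot\rho\,Z_k,\qquad
\dot Z_k=b_k\dot\rho\,{\rm Re}\,M_k,\qquad
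b_k=\frac{w_k\epsilon_k}{E_k^2}. \tag{2}
$$

Initially $M_k=\sinh\eta_k$ and $Z_k=\cosh\eta_k$, where $\eta_k=\ln[E_k(\rho(0))/E_k^0]$. The self-consistency condition and its time derivative read

$$
\rho=1-\frac\Gamma2\int_0^\infty\big[Z_k\cosh2r_k-1-{\rm Re}\,M_k\,\sinh2r_k\big]k^2dk, \tag{3}
$$

$$
\dot\rho=\Gamma\rho\int_0^\infty w_k\,{\rm Im}\,M_k\;k^2dk, \tag{4}
$$

with $\sinh2r_k=\rho w_k/E_k$. Oscillatory integrals such as (4) are defined by removing a momentum cutoff. Equations (2)–(4) are exact consequences of Eq. (1).

### C. Extrema of the dispersion relation

We fix $\alpha$ and $R$ and make two assumptions.

1. The final state is below the roton instability: $\epsilon_k+2w_k>0$ for all $k\ge0$.
2. The stationary points $k_j$ of $E_k(1)$ are nondegenerate, have different energies, and satisfy $w_{k_j}\neq0$.

The usual case has one maxon ($j={\rm m}$) and one roton ($j={\rm r}$), whose energies differ automatically. Further extrema are allowed.

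Let $\gamma_j(\rho)$ be the extremal values of $E_k(\rho)$. At $\rho=1$ we define

$$
\partial_k^2E\big|_{k_j}=\frac{\sigma_j}{m_j},\qquad
h_j=\frac{d\gamma_j}{d\rho}=\frac{k_j^2w_{k_j}}{2\gamma_j},\qquad
\eta_j=\ln\frac{\gamma_j}{E^0_{k_j}},\qquad
\omega_j=\pi^2\Gamma^2h_j^4m_j . \tag{5}
$$

Here $m_j>0$, with $\sigma_j=+1$ at a roton and $\sigma_j=-1$ at a maxon. The parameter $\eta_j$ measures the strength of the quench at the extremum and need not be small.

## III. Results and discussions

### A. Envelope of the oscillations

A change $\delta\rho$ shifts the energy at $k_j$ by $h_j\delta\rho$. By Eq. (3), a pair oscillation at $k_j$ changes $\rho$ by an amount that is also proportional to $h_j$. The condensate therefore couples the pairs with strength $\Gamma h_j^2$. This coupling is repulsive whatever the sign of $w_{k_j}$. It competes with dispersion in a momentum shell of width $O(\Gamma)$, on the time scale $\omega_j^{-1}$.

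In the variables $T=\omega_jt$ and $q=(k-k_j)/(\pi\Gamma h_j^2m_j)$, the shell is described by

$$
i\partial_T\mu_q=\sigma q^2\mu_q+\Psi Z_q,\qquad
\partial_TZ_q={\rm Im}(\Psi\mu_q^*),\qquad
\Psi(T)=\frac1\pi\int_{-\infty}^\infty\mu_q\,dq, \tag{6}
$$

with $\mu_q(0)=\sinh\eta$ and $Z_q(0)=\cosh\eta$. Write $\Psi_j$ for the solution with $(\sigma,\eta)=(\sigma_j,\eta_j)$. Appendices A and B prove the following statement.

**Result 1.** *Fix $X\ge1$. For sufficiently small $\Gamma$, Eq. (1) has a unique solution for $0\le t\le X\Gamma^{-2}$. There is a constant $\rho_\infty(\Gamma)$, independent of $X$, such that*

$$
\frac{n_{\rm d}(t)}n=1-\rho_\infty-\sum_j\frac{\omega_j}{h_j}\,{\rm Re}\Big[\Psi_j(\omega_jt)\,e^{-2i\gamma_j(\rho_\infty)t}\Big]+o\big(\Gamma t^{-1/2}\big) \tag{7}
$$

*whenever $\Gamma\to0$ and $t\to\infty$ with $\Gamma^2t\le X$. The mean depletion is*

$$
1-\rho_\infty=\frac\Gamma2\int_0^\infty\Big[\frac{(\epsilon_k+w_k)(\epsilon_k+w_k+1)}{(\epsilon_k+2w_k)E_k^0}-1\Big]k^2dk+O\big(\Gamma^2|\ln\Gamma|\big). \tag{8}
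$$

The leading term of Eq. (8) is the usual value for a static condensate. Equation (7) shows that different extrema evolve independently, even when their frequencies are commensurate.

### B. Roton and maxon oscillations in the long time limit

Equation (6) is nonlinear, but its asymptotics can be found for every $\eta$. Define

$$
\mathcal R(x)=\sqrt{1+2x\cosh2\eta+x^2},\qquad
\nu(x)=\frac12\ln\frac{2\mathcal R(x)}{\mathcal R(x)+1+x},
$$

$$
\phi_{\rm r}=\frac1\pi\int_0^\infty\frac{\nu(x)}{x}dx,\qquad
\phi_{\rm m}=\frac1\pi\int_0^\infty\frac{\nu(x)}{\mathcal R(x)}dx . \tag{9}
$$

The next statement is proved in Appendix C.

**Result 2.** *For every real $\eta$, Eq. (6) has a unique global solution with $\Psi$ continuous for $T>0$ and $\sqrt T\,\Psi$ bounded near zero. As $T\to0$,*

$$
\Psi=\frac{\sinh\eta}{\sqrt{\pi T}}\,e^{-i\sigma\pi/4}+O(1). \tag{10}
$$

*As $T\to\infty$,*

$$
\Psi=\frac{\sinh\eta}{2\sqrt\pi\,T^{3/2}}\,e^{-3\pi i/4-i\phi_{\rm r}}+O(T^{-2})\qquad(\sigma=+1), \tag{11}
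$$

$$
\Psi=\sinh(2\eta)\,e^{-iT\cosh2\eta+i\phi_{\rm m}}+O(T^{-3/2})\qquad(\sigma=-1). \tag{12}
$$

For $1\ll t\ll\omega_j^{-1}$, Eqs. (7) and (10) reproduce the $t^{-1/2}$ law of a static condensate [3]. That law fails at $t\sim\omega_j^{-1}$, however small the depletion is.

At later times, the roton term in $n_{\rm d}/n$ becomes

$$
-\frac{\sinh\eta_{\rm r}}{2h_{\rm r}\sqrt{\pi\omega_{\rm r}}}\;\frac{\cos(2\gamma_{\rm r}t+3\pi/4+\phi_{\rm r})}{t^{3/2}}, \tag{13}
$$

so the repulsion accelerates its dephasing. Maxons have a negative effective mass, and the same repulsion binds them. Their term tends to $-A_{\rm m}\cos(\Omega_{\rm m}t-\phi_{\rm m})$, with

$$
A_{\rm m}=\pi^2\Gamma^2h_{\rm m}^3m_{\rm m}\sinh2\eta_{\rm m},\qquad
\Omega_{\rm m}=2\gamma_{\rm m}+\pi^2\Gamma^2h_{\rm m}^4m_{\rm m}\cosh2\eta_{\rm m}. \tag{14}
$$

In Eqs. (13) and (14), the energies $\gamma_j$ are evaluated at $\rho_\infty$. The frequency shift equals the linear bound-state value $\omega_{\rm m}$ only for a weak quench. In general, amplitude and shift are related by

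$$
\Omega_{\rm m}-2\gamma_{\rm m}=\sqrt{\omega_{\rm m}^2+h_{\rm m}^2A_{\rm m}^2}.
$$

Weak quenches provide an independent check. To first order in $\eta$ we may set $Z_q=1$, and a Laplace transform of Eq. (6) gives

$$
\frac{\Psi}{\eta}=\frac{e^{-i\sigma\pi/4}}{\sqrt{\pi T}}-\sigma e^{i\sigma T}\,{\rm erfc}\big(\sigma e^{i\sigma\pi/4}\sqrt T\big).
$$

At large $T$ this behaves as $e^{-3\pi i/4}/(2\sqrt\pi\,T^{3/2})$ for $\sigma=+1$ and as $2e^{-iT}$ for $\sigma=-1$, in agreement with Eqs. (11) and (12).

### C. Comparison with the quasi-adiabatic approximation

The scheme used in Ref. [5] evolves each mode over $[0,t]$ with the density frozen at its final value $\rho(t)$. It therefore sets $Z_k=\cosh\eta_k$ and $M_k=e^{-2iE_kt}\sinh\eta_k$, with $E_k$ and $\eta_k$ evaluated at $\rho(t)$. Equation (3) and the uniform bound (A1) then give

$$
\rho(t)=G(\rho(t))+O(\Gamma t^{-1/2}),
$$

where $G$ does not depend on time and $G'=O(\Gamma)$. Let $\rho_{\rm ad}$ be the fixed point of $G$. For small $\Gamma$, every solution of the scheme that stays near $\rho=1$ obeys

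$$
|\rho(t)-\rho_{\rm ad}|\le C\Gamma t^{-1/2}\qquad\text{for all }t>0. \tag{15}
$$

The oscillations of that scheme thus decay, although slowly. The undamped oscillation (14) requires the terms proportional to $\dot\rho$ in Eq. (2). These terms are small, but they are resonant with the pairs that generate them.

### D. Range of validity

The proofs use only the regularity properties of $w_k$ listed in Appendix A. They also apply to a stable quasi-two-dimensional dipolar gas that satisfies assumption 2. There $k^2dk$ is replaced by $k\,dk$ and $\Gamma$ denotes the corresponding prefactor. Equation (7) holds with $\omega_j$ replaced by $\omega_j/k_j^2$.

Equations (13) and (14) refer to the limit $\Gamma\to0$ followed by $T\to\infty$. We make no claim about $t\to\infty$ at fixed $\Gamma$, where high-momentum modes with $E_k\approx\gamma_{\rm m}$ may eventually absorb the maxon oscillation. The estimates are not uniform at the roton instability, and they do not give a numerical threshold for $\Gamma$.

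Like those of Ref. [5], our results concern the self-consistent Bogoliubov theory. Interactions among noncondensed atoms, which Eq. (1) omits, can change the pair coupling at the same order in $\Gamma$. Collisions, including the decay of a maxon into two rotons [13], can act before the time $\omega_j^{-1}$ when they are kinematically allowed. Whether the self-sustained oscillation survives in the full many-body problem remains open.

## IV. Conclusion

We have solved the self-consistent Bogoliubov dynamics of a quenched Rydberg-dressed BEC on the time scale where the feedback of the condensate becomes nonperturbative. Rotons and maxons have opposite fates. The roton oscillation decays as $t^{-3/2}$, while the maxon oscillation reaches the constant amplitude and shifted frequency of Eq. (14). The persistence proposed in Ref. [5] therefore holds on this time scale for the maxon alone, and it arises from terms that the quasi-adiabatic approximation discards. A natural next step is to add the full pair scattering amplitude and collisional damping to Eq. (6).

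## Appendix A: Dispersive bounds and local solutions

**Oscillatory integrals.** Choose a closed interval $\mathcal I$ around $\rho=1$ on which the assumptions of Sec. II C persist. Let $\|a\|$ be the supremum of $|a|$ plus its total variation on $k\ge0$. This norm is submultiplicative. The function $f$ is smooth on $[0,\infty)$ and decays with its derivatives. Hence $\partial_k^2E\to1$ at large $k$, and

$$
w,\quad\partial_\rho E,\quad\cosh\eta,\quad(1+k^2)b,\quad(1+k^2)\sinh\eta,\quad k^2\sinh2r,\quad k^2b\cosh2r
$$

have uniformly bounded norms for densities in $\mathcal I$. The same holds for their density derivatives.

Uniformly in $K$ and in $\rho_*\in\mathcal I$,

$$
\Big|\int_0^Ka_k\,e^{-2i\tau E_k(\rho_*)}dk\Big|\le C\|a\|\,|\tau|^{-1/2}. \tag{A1}
$$

To see this, split the half-line into finitely many intervals. On each, either $|E''|\ge c$, or the interval is bounded and $|E'|\ge c$. For $a=1$, van der Corput's lemma [14] gives $C|\tau|^{-1/2}$ on any subinterval of the first kind. Integration by parts gives $C\min(1,|\tau|^{-1})$ on the second kind. A further integration by parts includes $a$.

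Regions away from the stationary points contribute $O(|\tau|^{-1})$, and the limit $K\to\infty$ exists. Stationary phase therefore gives, as $|\tau|\to\infty$,

$$
\int_0^\infty a_ke^{-2i\tau E_k}dk=\sum_ja_{k_j}\sqrt{\frac{\pi m_j}{|\tau|}}\,e^{-2i\tau\gamma_j-i\sigma_j{\rm sgn}(\tau)\pi/4}+o(|\tau|^{-1/2}). \tag{A2}
$$

Here the extrema are those of $E_k(\rho_*)$. The error is uniform for amplitudes bounded in $\|\cdot\|$ and in $C^1$ near the $k_j$.

**Series solution.** Let $\Phi_k(t)=2\int_0^tE_k(\rho(s))ds$. Iterating Eq. (2) gives

$$
M_k(t)=\sum_{l\ge0}\sum_\varsigma a_l\int_{t>s_1>\dots>s_l>0}
e^{-i[\Phi_k(t)+\sum_i\varsigma_i\Phi_k(s_i)]}\prod_{i=1}^lb_k(\rho(s_i))\,\dot\rho(s_i)\,ds_i . \tag{A3}
$$

The signs are $\varsigma_1=-1$, $\varsigma_{2i}=\pm1$ and $\varsigma_{2i+1}=-\varsigma_{2i}$. The factor $a_l$ is $2^{-\lfloor l/2\rfloor}$ times $\sinh\eta_k$ for even $l$, and times $\cosh\eta_k$ for odd $l$.

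For any $\rho_*\in\mathcal I$, put $\Lambda=\int_0^t|\rho(s)-\rho_*|ds$ and $\tau=t+\sum_i\varsigma_is_i$. The exponential in Eq. (A3) is $e^{-2i\tau E_k(\rho_*)}$ times a function of norm at most $1+C(l+1)\Lambda$.

We need the integrals $J_W=\int_0^\infty W_kM_k\,dk$ for three weights:

$$
W_1=\rho k^2w,\qquad W_2=k^2\sinh2r,\qquad W_3=k^2b\cosh2r(\bar\rho).
$$

The density $\bar\rho\in\mathcal I$ is defined in Appendix B. Every term of Eq. (A3) contains a factor $b$ or $\sinh\eta$, so Eq. (A1) applies to all three.

Rescale by $x=\Gamma^2t$, $y_i=\Gamma^2s_i$, $\dot\rho=\Gamma^2P(x)$ and $J_W=\Gamma\mathcal J_W$. From now on $\tau=x+\sum_i\varsigma_iy_i$. Then

$$
\mathcal J_W[P](x)=\sum_{l,\varsigma}\int_{x>y_1>\dots>y_l>0}K_{l,\varsigma}\prod_iP(y_i)\,dy_i,\qquad
|K_{l,\varsigma}|\le\frac{C^{l+1}(1+\Lambda)}{|\tau|^{1/2}}, \tag{A4}
$$

and Eq. (4) reads $P={\rm Im}\,\mathcal J_{W_1}[P]$.

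**Three estimates.** Keep the kernels fixed, and let $|P|,|P'|\le By^{-1/2}$ on a subinterval $(0,x_1]$ of $(0,X]$. Constants $C_B$ may depend on $B$ and $X$, but not on $\Gamma$.

Since $|\tau-(x-y_1)|\le y_2$, with $y_2=0$ if $l=1$, the inequality $y_1<x/4$ implies $|\tau|>x/2$. Splitting the integral at $x/4$ gives $\int_{y_2}^xy_1^{-1/2}|\tau|^{-1/2}dy_1\le C$. For $\delta<x/2$, the part with $|\tau|<\delta$ is at most $C\sqrt{\delta/x}$.

(a) Integrate over $y_1$ first. The other variables contribute at most $(2B\sqrt X)^{l-1}/(l-1)!$. Hence, with $C_0$ independent of $B$,

$$
|\mathcal J_W[P](x)|\le(1+\Lambda)(C_0x^{-1/2}+C_B). \tag{A5}
$$

The term $C_0x^{-1/2}$ comes from $l=0$.

(b) Suppose that $\Lambda$ is bounded. Write the difference of two products as a sum of terms with one factor $P-P'$, say at $y_i$. Integration of $|\tau|^{-1/2}$ over the outer time gives at most $C(x-y_1)^{1/2}\le C(x-y_i)^{1/2}$. The other variables give a factor $(2B\sqrt X)^{l-1}/[(i-1)!(l-i)!]$. Thus

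$$
\int_0^x\big|\mathcal J_W[P]-\mathcal J_W[P']\big|\le C_B\int_0^x(x-y)^{1/2}|P-P'|(y)\,dy. \tag{A6}
$$

(c) In the same decomposition at fixed $x$, separate $|\tau|<\delta$ from $|\tau|\ge\delta$. For bounded $\Lambda$ and $\delta<x/2$,

$$
\big|\mathcal J_W[P]-\mathcal J_W[P']\big|(x)\le C_B\big(\sqrt{\delta/x}+\delta^{-1/2}\|P-P'\|_{L^1}\big). \tag{A7}
$$

**Local solutions.** At fixed $\Gamma$, Eq. (4) is a fixed-point problem for $\dot\rho$. On a first interval $(0,\delta]$, use the norm $\sup\sqrt t\,|\dot\rho|$. To extend a solution by a further time $\delta$, use the supremum norm.

Every term that contains the unknown part of $\dot\rho$ has $s_1$ in the new interval, and so gains a factor $O(\delta^{1/2})$. The kernels depend on the unknown only through $\rho=\rho(0)+\int\dot\rho$. This dependence is Lipschitz by Eq. (A1), and the time integral again gives $O(\delta^{1/2})$. The map is therefore a contraction for small $\delta$.

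A unique solution thus exists as long as $\sqrt t\,\dot\rho$ remains bounded and $\rho$ stays in the interior of $\mathcal I$. Our bounds are uniform in the cutoff $K$, so dominated convergence makes Eqs. (3) and (4) equivalent.

The same argument applies to Eq. (6), with the Fresnel integral in place of Eq. (A1). It gives a unique local solution that continues while $\Psi$ remains bounded. The $l=0$ term and estimate (a) give Eq. (10).

## Appendix B: Reduction to the envelope equation

We use the global existence of $\Psi_j$, which is proved independently in Appendix C. Put

$$
\psi_j(x)=\pi^2h_j^2m_j\Psi_j(\pi^2h_j^4m_jx),\qquad c_j=k_j^2w_{k_j},
$$

and choose $B=2C_0+1+\sup_{x\le X}\sqrt x\sum_j|c_j\psi_j|$. Suppose that $\rho\in\mathcal I$ and $|P|\le Bx^{-1/2}$ on $(0,x_1]$, with $x_1\le X$. We will improve both conditions for small $\Gamma$, uniformly in $x_1$.

**1. The slow density.** Equation (2) and Gronwall's inequality give $|M_k|\le C_B/(1+k^2)$, and hence $Z_k-1\le C_B/(1+k^2)^2$. Equation (3) then gives $\rho=1+O(\Gamma)$. Define $\bar\rho(t)$ by dropping the oscillating term:

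$$
\bar\rho=1-\frac\Gamma2\int_0^\infty[Z_k(t)\cosh2r_k(\bar\rho)-1]k^2dk. \tag{B1}
$$

The right side has derivative $O(\Gamma)$ with respect to $\bar\rho$, so there is a unique solution in $\mathcal I$. Subtracting Eq. (B1) from Eq. (3), and differentiating Eq. (B1), we obtain

$$
\rho-\bar\rho=\frac{\Gamma^2}2[1+O(\Gamma)]\,{\rm Re}\,\mathcal J_{W_2},\qquad
\frac{d\bar\rho}{dx}=-\frac{\Gamma^2}2[1+O(\Gamma)]\,P\,{\rm Re}\,\mathcal J_{W_3}. \tag{B2}
$$

At each time $x$, apply Eq. (A5) with $\rho_*=\bar\rho(x)$, and call the corresponding integral $\Lambda(x)$. Then

$$
\Lambda(x)\le\Gamma^{-2}\int_0^x\Big(|\rho-\bar\rho|+y\Big|\frac{d\bar\rho}{dy}\Big|\Big)dy
\le C_B\int_0^x\frac{1+\Lambda(y)}{\sqrt y}dy .
$$

Gronwall's inequality yields $\Lambda(x)\le C_B\sqrt x$. From now on fix $\rho_*=\bar\rho(x_1)$. Equation (B2) implies

$$
|\bar\rho(x)-\rho_*|\le C_B\Gamma^2\ln(x_1/x),\qquad
|\rho(x)-\rho_*|\le C_B\Gamma^2x^{-1/2}. \tag{B3}
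$$

**2. Averaging.** Let $\theta_j$ be the phase $\Phi_k$ at $k=k_j(\rho_*)$. By Eq. (B3), $\theta_j-2\gamma_j(\rho_*)t$ has bounded variation. Let $\Theta$ be $\theta_j$, $\theta_j+\theta_{j'}$, or $\theta_j-\theta_{j'}$ with $j\ne j'$ in the last case. Each has a nonzero frequency. Integration by parts gives $\int e^{\pm i\Theta}dy=O(\Gamma^2)$ on every subinterval, so these factors tend to zero against every $L^1$ function.

Define

$$
P^{\rm a}=\sum_jc_j\,{\rm Im}(\psi_je^{-i\theta_j}).
$$

With the kernels still built from the true density, we claim that

$$
\mathcal J_W[P^{\rm a}](x)=\sum_jW_{k_j}\psi_j(x)e^{-i\theta_j}+o(1), \tag{B4}
$$

uniformly for $x$ bounded away from zero.

The factorial bounds allow us to treat each term of Eq. (A4) separately. The region $|\tau|<\delta$ contributes $O(\sqrt{\delta/x})$. Outside it, Eq. (A2) replaces the momentum integral by a sum over the extrema. In the term belonging to $k_j$, each variable $y_i$ carries one of the factors $b_{k_j}e^{\pm i\theta_j}P^{\rm a}$. Since $b_{k_j}c_j=2h_j^2$ at $\rho=1$,

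$$
b_{k_j}e^{i\theta_j}P^{\rm a}=-ih_j^2\psi_j+\text{terms containing }e^{\pm i\Theta},
$$

up to a relative error $O(\Gamma)$. The other factor is the complex conjugate.

The oscillating factors depend on different integration variables. Any product that contains one of them therefore tends to zero against $L^1$ functions, as one checks on rectangles. The remaining integrand is in $L^1$ and depends continuously on $x>0$ in that norm. This makes the convergence uniform.

What survives is $W_{k_j}e^{-i\theta_j}$ times the iteration series of $\int\mu\,d\xi$ for the system

$$
i\partial_x\mu=\frac{\sigma_j\xi^2}{m_j}\mu+h_j^2\psi_jZ,\qquad
\partial_xZ=h_j^2\,{\rm Im}(\psi_j\mu^*).
$$

Indeed, the Fresnel integral over $\xi$ reproduces the coefficient in Eq. (A2). The substitution $\xi=\pi h_j^2m_jq$ turns this system into Eq. (6). Hence $\int\mu\,d\xi=\psi_j$, which proves Eq. (B4).

**3. Comparison with the true solution.** By Eqs. (B4) and (A5), ${\rm Im}\,\mathcal J_{W_1}[P^{\rm a}]-P^{\rm a}$ tends to zero in $L^1$. Put $d(x)=\int_0^x|P-P^{\rm a}|$. Equation (A6) and an integration by parts give

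$$
d(x)\le o(1)+C_B\int_0^x(x-y)^{-1/2}d(y)\,dy .
$$

Iterating once and applying Gronwall's inequality shows that $d(x_1)\to0$. By Eq. (A7), Eq. (B4) then holds for the true $P$ as well.

Choose $x_0>0$ so small that Eq. (A5) and $\Lambda\le C_B\sqrt x$ give $\sqrt x\,|P|\le2C_0$ for $x\le x_0$. For $x_0\le x\le x_1$ we have $P=P^{\rm a}+o(1)$. Thus $\sqrt x\,|P|\le B-1/2$ throughout, once $\Gamma$ is small. By continuity and local existence, we may take $x_1=X$.

**4. The depletion.** Since $W_2=2h_j+O(\Gamma)$ at $k_j$, Eqs. (B2) and (B4) give, for $x$ bounded away from zero,

$$
\rho-\bar\rho=\sum_j\frac{\omega_j}{h_j}{\rm Re}\big[\Psi_j(\omega_jt)e^{-i\theta_j}\big]+o(\Gamma^2). \tag{B5}
$$

Up to $o(1)$, the product $P\,{\rm Re}\,\mathcal J_{W_3}$ is a real linear combination of terms ${\rm Im}(\psi_je^{-i\theta_j})\,{\rm Re}(\psi_{j'}e^{-i\theta_{j'}})$. All of them oscillate. This includes those with $j=j'$, because ${\rm Im}\,z\,{\rm Re}\,z={\rm Im}(z^2)/2$. Setting $\rho_\infty=\bar\rho|_{x=1}$, we find $\bar\rho(x)=\rho_\infty+o(\Gamma^2)$ for $x$ bounded away from zero. In particular, $\rho_*=\rho_\infty+o(\Gamma^2)$.

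Expanding the energy in the density gives

$$
\theta_j-2\gamma_j(\rho_\infty)t=2h_j\int_0^t(\rho-\rho_*)ds+o(1).
$$

Scaled times below $\delta$ contribute $O(\sqrt\delta)$ by Eq. (B3). The rest tends to zero by Eq. (B5) and averaging. So $\theta_j=2\gamma_j(\rho_\infty)t+o(1)$, and Eq. (7) follows when $x$ is bounded away from zero.

If instead $x\to0$ while $t\to\infty$, the terms with $l\ge1$ in Eq. (A4) are $O(1)=o(x^{-1/2})$. The drift in Eq. (B3) is $o(\Gamma^2x^{-1/2})$. The term $l=0$, evaluated with Eq. (A2), agrees with Eq. (10). This proves Eq. (7) in the remaining regime.

Finally, $J_{W_3}$ is absolutely convergent and bounded, so $|d\bar\rho/dt|\le C\Gamma^2\min(t^{-1/2},t^{-1})$. Hence $\rho_\infty=\bar\rho(0)+O(\Gamma^2|\ln\Gamma|)$. Evaluating Eq. (B1) at $t=0$ gives Eq. (8).

## Appendix C: Solution of the envelope equation

The case $\eta=0$ is trivial, so assume $\eta\ne0$. For $\sigma=+1$ put $\Delta=\Psi$. For $\sigma=-1$ put $\Delta=-\Psi^*$ and replace $\mu$ by $\mu^*$. In both cases

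$$
i\partial_T\mu=q^2\mu+\Delta Z,\qquad
\partial_TZ={\rm Im}(\Delta\mu^*),\qquad
\Delta=\frac\sigma\pi\int\mu\,dq .
$$

We first work on the interval where the local solution exists. There $\Delta$ is integrable, and $\mu$ and $Z$ are bounded in $q$. The Pauli matrices are denoted by $\sigma_x$ and $\sigma_z$.

**1. Lax matrix.** Define

$$
S_q=\begin{pmatrix}Z&-\mu\\ \mu^*&-Z\end{pmatrix},\qquad
H(z)=\frac12\begin{pmatrix}z&\Delta\\-\Delta^*&-z\end{pmatrix},\qquad
L(z)=\sigma_z-\frac\sigma\pi\int\frac{S_q\,dq}{z-q^2}.
$$

The equations of motion read $i\partial_TS_q=[H(q^2),S_q]$. Together with the definition of $\Delta$, they imply $i\partial_TL=[H,L]$.

Let $\kappa=\sqrt{-z}$ with ${\rm Re}\,\kappa>0$. Initially $L=\sigma_z+\sigma S(0)/\kappa=\lambda\,e^{\beta\sigma_x}\sigma_ze^{-\beta\sigma_x}$, where

$$
\lambda^2=\frac{(\kappa+\sigma e^\eta)(\kappa+\sigma e^{-\eta})}{\kappa^2},\qquad
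\beta=\frac14\ln\frac{\kappa+\sigma e^\eta}{\kappa+\sigma e^{-\eta}}. \tag{C1}
$$

The branches satisfy $\lambda\to1$ and $\beta\to0$ at infinity. Both functions have a cut on $z>0$. For the maxon only, they also have a cut on $\mathcal G=[-e^{2|\eta|},-e^{-2|\eta|}]$.

Let $i\partial_T\mathcal U=H\mathcal U$ with $\mathcal U(0)=I$, and set $Y=\mathcal Ue^{\beta\sigma_x}e^{izT\sigma_z/2}$. Then $\det Y=1$ and $L=\lambda Y\sigma_zY^{-1}$.

**2. Normalization.** We show that $Y\to I$ uniformly as $z\to\infty$. By its iteration series, $e^{izT/2}\mathcal U-{\rm diag}(1,e^{izT})$ is the Fourier transform of an integrable function supported in $[0,T]$. The Riemann-Lebesgue lemma gives $Y\to I$ on the real axis. It also shows that the first column of $Y$ tends to $(1,0)^{\sf T}$ throughout the upper half-plane.

On the imaginary axis, $L=\sigma_z+O(|z|^{-1/2})$. The second column of $Y$ is an eigenvector of $L$ with eigenvalue $-\lambda$. Since $\det Y=1$, it tends to $(0,1)^{\sf T}$ on the upper half of that axis.

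A function of exponential type in a quadrant, with the same limit on both boundary rays, has that limit uniformly. This is the Phragmén-Lindelöf theorem [15], and it applies to $Y$ in both upper quadrants. The lower half-plane is treated with the columns exchanged.

Now $L_{12}=-2\lambda Y_{11}Y_{12}$, and $zL_{12}\to\Delta$ as $z\to-\infty$ by Abel's test. Therefore

$$
\Delta(T)=-2\lim_{z\to-\infty}zY_{12}(z,T). \tag{C2}
$$

**3. Jumps.** The matrix $\mathcal U$ is entire in $z$, so the boundary values of $Y$ on the real axis obey

$$
Y_+=Y_-J,\qquad
J=\begin{pmatrix}\cos a&i\sin a\,e^{-izT}\\ i\sin a\,e^{izT}&\cos a\end{pmatrix},\qquad
ia=\beta_+-\beta_- . \tag{C3}
$$

On $\mathcal G$ we have $a=\pm\pi/2$. On $z>0$,

$$
a=\frac\sigma2\big[\arctan(e^\eta\sqrt z)-\arctan(e^{-\eta}\sqrt z)\big],\qquad \cos a=e^{-\nu(z)}.
$$

There are no other jumps. The matrix $Y$ is bounded at zero and has at most inverse fourth-root singularities at the ends of $\mathcal G$.

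The last expression for $a$ continues to ${\rm Re}\,z\ge0$ with $|{\rm Re}\,a|<\pi/4$ and $|\tan a|\le C\min(|z|^{1/2},|z|^{-1/2})$. On $z>0$ we can factor $J=J_{\rm u}e^{\nu\sigma_z}J_{\rm l}$, where

$$
J_{\rm u}=\begin{pmatrix}1&i\tan a\,e^{-izT}\\0&1\end{pmatrix},\qquad
J_{\rm l}=\begin{pmatrix}1&0\\ i\tan a\,e^{izT}&1\end{pmatrix}.
$$

Let $\tilde Y$ equal $YJ_{\rm l}^{-1}$ in the first quadrant, $YJ_{\rm u}$ in the fourth quadrant and $Y$ elsewhere. Its jump on $z>0$ is $e^{\nu\sigma_z}$.

**4. Removal of the real jumps.** For the roton, set

$$
N=e^{\ell\sigma_z},\qquad \ell(z)=\frac1{2\pi i}\int_0^\infty\frac{\nu(x)\,dx}{x-z}.
$$

For the maxon, continue $\mathcal R(z)=\sqrt{(z+e^{2\eta})(z+e^{-2\eta})}$ with its cut on $\mathcal G$, and set

$$
N=e^{-\chi(\infty)\sigma_z}e^{\tilde\beta\sigma_x}e^{\chi\sigma_z},\qquad
\tilde\beta=\frac14\ln\frac{z+e^{2\eta}}{z+e^{-2\eta}},
$$

$$
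\chi=\frac{iT}2(z-\mathcal R)+\ell,\qquad
\ell(z)=\frac{\mathcal R(z)}{2\pi i}\int_0^\infty\frac{\nu(x)\,dx}{\mathcal R(x)(x-z)} .
$$

On $\mathcal G$, the function $\tilde\beta$ has the same jump as $\beta$, and $\chi_++\chi_-=izT$. Also $\chi(\infty)=i(\phi_{\rm m}-T\cosh2\eta)/2$, so

$$
\lim_{z\to\infty}zN_{12}=\tfrac12\sinh(2\eta)\,e^{iT\cosh2\eta-i\phi_{\rm m}}. \tag{C4}
$$

In both cases $\ell_+-\ell_-=\nu$ on $z>0$. The function $\ell$ is bounded, because $\nu$ is smooth, $O(x)$ at zero and $O(1/x)$ at infinity. Thus $N\to I$, and $N$ has the same real jumps as $\tilde Y$.

The ratio $Q=\tilde YN^{-1}$ has at most inverse square-root singularities at the ends of $\mathcal G$. They are isolated and hence removable. The only remaining jump is on the imaginary axis, which we orient upward:

$$
Q_+=Q_-(I+\Xi),\qquad
I+\Xi=\begin{cases}NJ_{\rm l}N^{-1},&{\rm Im}\,z>0,\\ NJ_{\rm u}^{-1}N^{-1},&{\rm Im}\,z<0.\end{cases}
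$$

For the maxon, conjugation by $N$ replaces $e^{\pm izT}$ by $e^{\pm i\mathcal RT}$, up to factors bounded uniformly in $T$. We have ${\rm Im}\,\mathcal R(iy)\ge y$ for $y>0$, as follows from $\sin\frac{\vartheta_1+\vartheta_2}2\ge\sqrt{\sin\vartheta_1\sin\vartheta_2}$ for the arguments of the two factors in $\mathcal R^2$. In both cases, therefore,

$$
|\Xi(z)|\le C|z|^{1/2}e^{-T|z|}. \tag{C5}
$$

Let $\mathcal C_-$ denote the boundary value of the Cauchy integral from the right of the axis. By Liouville's theorem, $F=Q_--I$ belongs to $L^2$ and satisfies

$$
F-\mathcal C_-(F\Xi)=\mathcal C_-\Xi . \tag{C6}
$$

Equation (C2) becomes

$$
\Delta=-2\lim_{z\to\infty}zN_{12}+\frac1{\pi i}\int_{-i\infty}^{i\infty}[(I+F)\Xi]_{12}\,dz . \tag{C7}
$$

**5. Global existence.** The matrix $\Xi$ is explicit and is defined for every $T>0$. The jump $I+\Xi$ is continuous, tends to $I$ at infinity and has determinant one. For such a jump, the operator on the left of Eq. (C6) is Fredholm of index zero on $L^2$ [16]. We show that its kernel is trivial by the vanishing argument of Zhou [17].

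Let $F_0$ lie in the kernel, and let $Q_0$ be the Cauchy integral of $F_0\Xi$. Undoing the transformations above gives a matrix $Y_0$ with the jump (C3). The factors involved are bounded apart from the square-integrable singularities at the ends of $\mathcal G$. Hence $Y_0$ lies in the Hardy space $H^2$ of both the upper and the lower half-plane. Cauchy's theorem gives

$$
0=\int_{\mathbb R}Y_{0+}Y_{0-}^\dagger\,dz=\int_{\mathbb R}Y_{0-}JY_{0-}^\dagger\,dz .
$$

Since $J+J^\dagger=2\cos a\,I\ge0$, with strict inequality off $\mathcal G$, the boundary values of $Y_0$ vanish on an interval. Thus $Y_0=0$ and $F_0=0$.

The operator is therefore invertible for all $T>0$, and it depends continuously on $T$. The right side of Eq. (C7) is continuous on $(0,\infty)$. So $\Delta$ cannot diverge at a finite positive time, and the local solution is global.

**6. Late times.** Equation (C5) gives

$$
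\|\Xi\|_\infty=O(T^{-1/2}),\qquad \|\Xi\|_2=O(T^{-1}),\qquad \|\Xi\|_1=O(T^{-3/2}).
$$

For large $T$, Eq. (C6) is solved by a Neumann series, with $\|F\|_2=O(T^{-1})$. The term containing $F$ in Eq. (C7) is then $O(T^{-2})$.

For the maxon, the whole integral in Eq. (C7) is $O(T^{-3/2})$. Equation (C4) and $\Psi=-\Delta^*$ give Eq. (12).

For the roton, $N_{12}=0$ and

$$
\Delta=-\frac1\pi\int_{-i\infty}^0\tan a\;e^{2\ell-izT}dz+O(T^{-2}).
$$

Near zero, $\tan a=\sqrt z\sinh\eta+O(|z|^{3/2})$ and $e^{2\ell}=e^{-i\phi_{\rm r}}+O(|z\ln z|)$. Substituting $z=-iy$ and using $\int_0^\infty\sqrt y\,e^{-yT}dy=\sqrt\pi/(2T^{3/2})$ gives Eq. (11).
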